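\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{pa}{\unskip}[section]
\newtheorem{definition}[pa]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[pa]{Theorem}
\newtheorem{prop}[pa]{Proposition}
\newtheorem{lem}[pa]{Lemma}
\newtheorem{cor}[pa]{Corollary}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ty}[3]{{}^{#1}\mathsf{#2}_{#3}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Distortion of Degrees in Equivariant McKay Bijections}
\author{Claude}
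\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $N$ the normaliser of a Sylow $p$-subgroup. We construct a
McKay bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(N)$, equivariant under automorphisms, such
that $\chi(1)\leqslant |G:N|^{\alpha_p}\,\Omega(\chi)(1)$ for every $\chi$. The exponent
$\alpha_p$ is explicit, lies strictly between $1$ and $1.041$, and is best possible for every
prime. In particular the exponent $1$, which is valid for $p$-solvable groups by work of
Turull and Rizo, fails in general. We show that six families of twisted groups in
characteristic $p$ account for this failure.

\medskip
\noindent\emph{MSC 2020:} 20C15, 20C33, 20D20.\quad
\emph{Keywords:} McKay conjecture, automorphisms, character degrees, Sylow normalisers.
\end{abstract}

\section{Introduction}

\begin{pa}
Fix a prime $p$, a finite group $G$ and a Sylow $p$-subgroup $P$, and put $N=N_G(P)$. The
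McKay Conjecture asserts that $G$ and $N$ have equally many irreducible characters of degree
prime to $p$. Isaacs--Malle--Navarro \cite{IMN} reduced it to a condition on quasisimple
groups, whose verification requires control of the action of automorphisms on characters. For
the symplectic groups this action was determined by Taylor \cite{Tay} and by Cabanes--Sp\"ath
\cite{CS17}. The conjecture is now a theorem of Cabanes--Sp\"ath \cite{CS26}. Together with a
reduction of Rossi \cite{Ros}, their work gives a bijection $\Irr_{p'}(G)\to\Irr_{p'}(N)$
commuting with the stabiliser $\Aut(G)_P$ of $P$ in $\Aut(G)$.
\end{pa}

\begin{pa}
What such a bijection can be made to do to character degrees is less well understood. If $G$ is
$p$-solvable then there is a bijection $\Omega$ with
\begin{equation}\label{eq:divisibility}
\Omega(\chi)(1)\ \big|\ \chi(1)\qquad\text{and}\qquad \chi(1)\ \big|\ |G:N|\,\Omega(\chi)(1).
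\end{equation}
This is due to Rizo \cite{Riz}, extending work of Turull \cite{Tur07} on solvable groups, and
it depends on a theorem of Geck \cite{Gec}. Both divisibilities fail for $\fA_5$ at the prime
$5$, so one asks whether they survive as inequalities. Giannelli \cite{Gia} has conjectured
that the first does, and this has been studied by Hung--Mart\'inez--Navarro \cite{HMN}. Here we
settle the corresponding question for the second. The inequality is false, but only by a small
margin, and we find that margin exactly.
\end{pa}

\begin{pa}
Put $q_0=p$ if $p$ is odd and $q_0=4$ if $p=2$, and let
\[
\alpha_p=\frac{\log\big((q_0+1)^2(q_0-1)\big)}{\log(q_0^3+1)}.
\]
Thus $\alpha_2=\log_{65}75=1.0342\dots$, $\alpha_3=\log_{28}32=1.0400\dots$ and
$\alpha_5=\log_{126}144=1.0276\dots$, and over the odd primes $\alpha_p$ decreases to $1$. We
call a simple group \emph{$p$-critical} if it is a group of Lie type in characteristic $p$ of
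one of the types
\[
\ty{2}{A}{2m}\ (m\geqslant1),\quad \ty{3}{D}{4},\quad \ty{2}{E}{6},\quad
\ty{2}{B}{2},\quad \ty{2}{G}{2},\quad \ty{2}{F}{4}.
\]
\end{pa}

\begin{thm}\label{thm:main}
Let $G$ be a finite group, $P\in\Syl_p(G)$ and $N=N_G(P)$.
\begin{enumerate}
\item There is an $\Aut(G)_P$-equivariant bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(N)$ with
\[
\chi(1)\leqslant |G:N|^{\alpha_p}\,\Omega(\chi)(1)\qquad\text{for all }\chi\in\Irr_{p'}(G).
\]
\item If no subgroup of $G$ containing $P$ has a $p$-critical composition factor, then (a) holds
with exponent $1$ in place of $\alpha_p$.
\item If $G=\mathrm{PGU}_3(q_0)$ then no bijection, equivariant or not, satisfies the inequality
in (a) with an exponent smaller than $\alpha_p$.
\end{enumerate}
\end{thm}

\begin{pa}
None of the six families can be left out of (b), see Proposition~\ref{prop:families}. As a
sample consequence of (a), every finite group has at least $|N:N'|$ irreducible characters whose
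degrees are prime to $p$ and at most $|G:N|^{\alpha_p}$. Of course each linear character of $N$
induces to a character of degree $|G:N|$, and this has a constituent of degree prime to $p$. The
difficulty is to make these constituents distinct, and for $\mathrm{PGU}_3(q_0)$ it cannot be done.
\end{pa}

\begin{pa}
The proof has two parts. For a quasisimple group we show that \emph{every} bijection satisfies
the inequality, by bounding all $p'$-degrees in terms of the number of Sylow $p$-subgroups. In
the defining characteristic this comes down to comparing the maximally split torus with the
smallest maximal torus. The critical types are those for which the two can have different
orders. In the remaining cases, with one exception, a Sylow normaliser has order at most the
square root of the order of the simple group. Only $\mathrm{Sz}(8)$ needs a bijection chosen by
hand. We then pass to arbitrary groups by the induction of \cite{IMN,Ros}, keeping track of
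degrees at each step. The same induction is used for the opposite inequality in \cite{HMN}. The
existence of the bijections for perfect groups is taken from \cite{CS26}, and both parts depend
on the classification of finite simple groups.
\end{pa}

\begin{pa}
Our argument concerns degrees and automorphisms only. It does not reach the refinements of
Navarro \cite{Nav04} and Turull \cite{Tur08}, which ask for control of $p$-adic character fields
and Schur indices; see \cite{FT} for recent work on these. We also do not know whether the
factor $|G:N|^{\alpha_p}$ can be replaced by $C\,|G:N|$ for an absolute constant $C$.
\end{pa}

\begin{pa}
Sections~\ref{sec:defining} and~\ref{sec:sylow} contain the estimates for simple groups, which
are collected in Corollary~\ref{cor:quasisimple}. In Section~\ref{sec:triples} these are turned
into statements about character triples. Parts (a) and (b) of Theorem~\ref{thm:main} are proved
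in Section~\ref{sec:induction} and part (c) in Section~\ref{sec:sharp}.
\end{pa}

\section{Notation}

\begin{assumption}
The prime $p$ is fixed throughout. Algebraic groups are written in bold, and all other groups are
finite.
\end{assumption}

\begin{pa}
We write $\nu_p(G)$ for the number of Sylow $p$-subgroups of $G$. It is multiplicative on direct
products and unchanged on factoring out a central subgroup. For $K\trianglelefteq G$ and
$\theta\in\Irr(K)$ the stabiliser of $\theta$ is $G_\theta$, the set of irreducible characters
of $G$ lying over $\theta$ is $\Irr(G\mid\theta)$, and $\Irr_{p'}(G\mid\theta)$ is the subset of
those of degree prime to $p$. A bijection $f$ between two sets of characters has \emph{distortion
at most $c$} if $\chi(1)\leqslant c\,f(\chi)(1)$ for all $\chi$.
\end{pa}

\begin{pa}
A simple group is \emph{of Lie type in characteristic $p$} if it is isomorphic to
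$\bG^F/Z(\bG^F)$, where $\bG$ is a simple simply connected algebraic group in characteristic $p$
and $F$ is a Steinberg endomorphism. So $\fA_5$ is of Lie type in characteristics $2$ and $5$,
while $\fA_6$ and $\mathrm{PSU}_3(3)$ are so only in characteristic $3$. The Tits group is
counted with the sporadic groups.
\end{pa}

\begin{pa}\label{pa:rho}
For a prime power $q$ set
\[
\rho(q)=\frac{q^2-1}{q^2-q+1}=1+\frac{q-2}{q^2-q+1}.
\]
Then $\rho(2)=1$ and $\rho(q_0)=(q_0^3+1)^{\alpha_p-1}$. The function $\rho$ decreases for
$q\geqslant4$, and $\alpha_3>\alpha_2$, so $\log\rho(q)/\log(q^3+1)$ decreases on the integers
$q\geqslant3$. It follows that
\begin{equation}\label{eq:rho}
\rho(q)\leqslant(q^3+1)^{\alpha_p-1}\qquad\text{for every power $q>1$ of $p$.}
\end{equation}
\end{pa}

\section{The Defining Characteristic}\label{sec:defining}

\begin{assumption}
In this section $S=\bG^F/Z(\bG^F)$ is a simple group of Lie type in characteristic $p$, with
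$\bG$ simply connected. We let $\bT_0\leqslant\bB$ be an $F$-stable maximal torus and Borel
subgroup, and $W$ the Weyl group.
\end{assumption}

\begin{pa}
The group $\bB^F$ is a Sylow $p$-normaliser in $\bG^F$. Hence
$\nu_p(S)=|\bG^F|_{p'}/|\bT_0^F|$, and the Bruhat decomposition gives $\nu_p(S)>|S|_p$. We set
\[
t(S)=\max_{\bT}\,|\bT_0^F|/|\bT^F|,
\]
where $\bT$ runs over the $F$-stable maximal tori. The next bound is due to Seitz
\cite[Theorem~2.1]{Sei}. We include a short proof which is valid for every field size.
\end{pa}

\begin{lem}[Seitz]\label{lem:seitz}
Every $\chi\in\Irr(\bG^F)$ satisfies $\chi(1)\leqslant t(S)\,\nu_p(S)$.
\end{lem}

\begin{proof}
Let $\bT_w$ be a torus of type $w\in W$ and put
$m_{w,\theta}=\langle\chi,R_{\bT_w}^{\bG}(\theta)\rangle\in\mathbb{Z}$ for
$\theta\in\Irr(\bT_w^F)$. By \cite[12.12]{DM} the orthogonal projection of $\chi$ to the space
of uniform functions is
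\[
\chi^{\sharp}=\frac1{|W|}\sum_{w,\theta}m_{w,\theta}R_{\bT_w}^{\bG}(\theta).
\]
Hence $|W|^{-1}\sum m_{w,\theta}^2=\langle\chi^\sharp,\chi\rangle\leqslant1$. The regular
character is uniform \cite[12.14]{DM}, so $\chi(1)=\chi^\sharp(1)$. Finally
$|m_{w,\theta}|\leqslant m_{w,\theta}^2$ and
$|R_{\bT_w}^{\bG}(\theta)(1)|=|\bG^F|_{p'}/|\bT_w^F|\leqslant t(S)\nu_p(S)$.
\end{proof}

\begin{prop}\label{prop:tori}
If $S$ is not $p$-critical then $t(S)=1$. If $S$ is $p$-critical and
$S\not\cong\mathrm{Sz}(8)$ then $t(S)\leqslant\nu_p(S)^{\alpha_p-1}$.
\end{prop}

\begin{proof}
Write $t=t(S)$ and $\nu=\nu_p(S)$. The orders of the maximal tori are given by
\cite[\S3.3]{Car}; for the lists in types $\ty3D4$ and $\ty2F4$ see \cite{DeM,Shi}. Suppose first
that $F$ is a Frobenius endomorphism over $\mathbb{F}_q$ and let $r$ be the rank of $\bG$. Each
$|\bT^F|$ is a product of $r$ numbers $|q-\zeta|$ with $\zeta$ a root of unity, so
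$|\bT^F|\geqslant(q-1)^r$. This gives $t=1$ if $F$ is split.

\emph{Type $\ty2Dn$.} Here $|\bT^F|$ is a product of factors $q^a\pm1$, with exponents summing
to $n$ and with at least one plus sign. As $q^a+1\geqslant(q+1)(q-1)^{a-1}$ we get
$|\bT^F|\geqslant(q+1)(q-1)^{n-1}=|\bT_0^F|$, so $t=1$.

\emph{Type $\ty2A{n-1}$.} Here $(q+1)|\bT^F|=\prod_i(q^{a_i}-(-1)^{a_i})$ for a partition $(a_i)$
of $n$, and $\bT_0$ corresponds to the partition with $\lfloor n/2\rfloor$ parts equal to $2$.
For all $a$ we have $q^a-(-1)^a\geqslant(q^2-1)^{a/2}$, so $t=1$ when $n$ is even. For odd $a$ we
also have
\[
q^a+1\geqslant(q^2-1)^{(a-3)/2}(q^3+1).
\]
Indeed, for $a=1$ this says $\rho(q)\geqslant1$, for $a=3$ it is an equality, and for
$a\geqslant5$ it follows by induction from $q^a+1\geqslant(q^2-1)(q^{a-2}+1)$. If $n$ is odd then
some part is odd, so the smallest torus corresponds to $(3,2,\dots,2)$ and $t=\rho(q)$. Since
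$\nu\geqslant q^3+1$ we conclude by \eqref{eq:rho}.

\emph{Type $\ty3D4$.} The orders are $(q^3\pm1)(q\pm1)$ with independent signs,
$(q^2\pm q+1)^2$ and $q^4-q^2+1$. Only $(q^2-q+1)^2$ can be smaller than
$|\bT_0^F|=(q^3-1)(q-1)$. Thus $t\leqslant(q^3+1)(q-1)/(q^2-q+1)^2=\rho(q)$ and \eqref{eq:rho}
applies again.

\emph{Type $\ty2E6$.} We have $|\bT_0^F|=(q-1)^4(q+1)^2$. For $q\geqslant3$ this gives
\[
t\leqslant\Big(\frac{q+1}{q-1}\Big)^2\leqslant\rho(q)^{11}.
\]
For $q=3$ the second inequality reads $4\leqslant(8/7)^{11}$. For $q\geqslant4$ it follows from
Bernoulli's inequality for $\rho(q)^{11/2}$, because $11(q-1)(q-2)\geqslant4(q^2-q+1)$. As
$\nu>q^{36}>(q^3+1)^{11}$ the claim follows from \eqref{eq:rho}. Now let $q=2$. A maximal torus
which is not maximally split has split rank at most $3$. Its order polynomial therefore has
cyclotomic factors $\Phi_d$, with $d\geqslant2$, of total degree at least $3$. We have
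$\Phi_d(2)\geqslant3$ for these, and $\Phi_d(2)\geqslant11$ if $\Phi_d$ has degree $4$ or $6$.
So the torus has order at least $9=|\bT_0^F|$ and $t=1$.

It remains to treat the Suzuki and Ree groups, whose parameter $Q$ is an odd power of $p$.

\emph{Type $\ty2B2$.} Here $t=(Q-1)/(Q-\sqrt{2Q}+1)$ and $\nu=Q^2+1$. If $Q=32$ then
$t=1.24<1025^{\alpha_2-1}=1.26\dots$. If $Q\geqslant128$ then $t<8/7<15/13=65^{\alpha_2-1}$.

\emph{Type $\ty2G2$.} Here $t=(Q-1)/(Q-\sqrt{3Q}+1)$ and $\nu=Q^3+1$. If $Q=27$ then
$t=26/19<19684^{\alpha_3-1}=1.48\dots$. If $Q\geqslant243$ then $t<9/8<8/7=28^{\alpha_3-1}$.

\emph{Type $\ty2F4$.} Here $Q\geqslant8$ and $|\bT_0^F|=(Q-1)^2$, and the smallest torus has order
$(Q-\sqrt{2Q}+1)^2$. So $t\leqslant49/25<2$, while $\nu>Q^{12}\geqslant2^{36}$ gives
$\nu^{\alpha_2-1}>2$.
\end{proof}

\section{Sylow Normalisers in Simple Groups}\label{sec:sylow}

\begin{assumption}
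Until Corollary~\ref{cor:quasisimple}, $S$ is a non-abelian simple group of order divisible by
$p$ which is not of Lie type in characteristic $p$, and $P\in\Syl_p(S)$.
\end{assumption}

\begin{prop}\label{prop:sqrt}
We have $|N_S(P)|^2\leqslant|S|$ unless $S\cong\mathrm{M}_{11}$ and $p=3$.
\end{prop}

\begin{pa}
For the sporadic groups and the Tits group this is read off from the known Sylow normalisers, see
\cite{Wil,Atlas}. In the exceptional case $|N_S(P)|=144$ and $\nu_3(S)=55$. The other simple
groups are covered by the next three lemmas.
\end{pa}

\begin{lem}
Proposition~\ref{prop:sqrt} holds for $S=\fA_n$.
\end{lem}

\begin{proof}
If $p=2$ then $n\geqslant6$, so $P$ is self-normalising \cite{CF}, and
$|P|^2\leqslant4^{n-2}\leqslant n!/2$.

Let $p$ be odd. By the Frattini argument $|N_{\fS_n}(P)|=2|N_S(P)|$, so we need
$|N_{\fS_n}(P)|^2\leqslant2\cdot n!$. Write $n=pm+a$ with $0\leqslant a<p$. The $p$-cycles in $P$
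generate an elementary abelian group of order $p^m$. Its normaliser
$(\mathrm{AGL}_1(p)\wr\fS_m)\times\fS_a$ contains $N_{\fS_n}(P)$. It therefore suffices that
\[
f(m,a):=\frac{\big(a!\,m!\,p^m(p-1)^m\big)^2}{(pm+a)!}\leqslant2.
\]
We have
\[
\frac{f(m+1,a)}{f(m,a)}=\frac{p^2(p-1)^2(m+1)^2}{(n+1)\cdots(n+p)},\qquad
\frac{f(m,a+1)}{f(m,a)}=\frac{(a+1)^2}{pm+a+1}.
\]
The first ratio is at most $4n^4/n^5<1$ if $p\geqslant5$, and it is less than $1$ if $p=3$ and
$m\geqslant2$. The second increases with $a$, so on an interval of values of $a$ the maximum of
$f(m,a)$ is taken at an end point.

For $p\geqslant5$ we have
$f(1,p-1)=p(p-1)^2/\binom{2p-1}{p-1}\leqslant p(p-1)^2/\binom{2p-1}{3}<1$. For $p\geqslant7$ also
$f(1,0)=p(p-1)/(p-2)!<1$, which finishes these primes. For $p=5$ both $f(1,1)$ and $f(2,0)$ are
less than $1$. This leaves only $\fA_5\cong\mathrm{PSL}_2(5)$, which is excluded. For $p=3$ the
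numbers $f(1,2)$, $f(2,1)$, $f(2,2)$ and $f(5,0)$ are less than $2$, leaving $n\in\{6,9,12\}$. The
group $\fA_6\cong\mathrm{PSL}_2(9)$ is excluded. For $n=9$ and $n=12$ the exact values of
$|N_{\fS_n}(P)|$ are $324$ and $1944$, and these are small enough.
\end{proof}

\begin{lem}
Proposition~\ref{prop:sqrt} holds for $\mathrm{PSL}_2(q)$ and for the Suzuki and Ree groups.
\end{lem}

\begin{proof}
For $\mathrm{PSL}_2(q)$ we may take $q\geqslant7$. Then $N_S(P)$ is either $\fA_4$ or dihedral of
order at most $2(q+1)/\gcd(2,q-1)$, and the inequality follows. By \cite{Suz,War} we have
$|N_S(P)|\leqslant4(Q+\sqrt{2Q}+1)<8Q$ in $\ty2B2(Q)$, and
$|N_S(P)|\leqslant\max\{168,\,6(Q+\sqrt{3Q}+1)\}<12Q$ in $\ty2G2(Q)$. These groups have orders
exceeding $Q^4$ and $Q^6$, with $Q\geqslant8$ and $Q\geqslant27$ respectively.

Finally let $S=\ty2F4(Q)$, so that $|S|>Q^{26}/2$. By \cite{Mal91} the group $N_S(P)$ lies in the
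normaliser of a maximal torus if $p\geqslant5$, and in $\mathrm{SU}_3(Q).2$ if $p=3$. Its order is
thus at most $96(\sqrt Q+1)^4$ or $2Q^8$, and both bounds suffice.
\end{proof}

\begin{lem}
Proposition~\ref{prop:sqrt} holds for the remaining groups of Lie type.
\end{lem}

\begin{proof}
Write $S=\bG^F/Z(\bG^F)$, where $\bG$ is simply connected of rank $r\geqslant2$ and $F$ is a
Frobenius endomorphism over $\mathbb{F}_q$ with $p\nmid q$. Let $M$ be a Sylow $p$-normaliser in
$\bG^F$. We must show that $|M|^2\leqslant|\bG^F|\,|Z(\bG^F)|$. The degrees $d_1,\dots,d_r$ of the
Weyl group $W$ are at least $2$, and they are distinct apart from at most one repeated degree,
which is at least $4$. So the order formula gives
\begin{equation}\label{eq:order}
|\bG^F|\geqslant q^{\dim\bG}\prod_i(1-q^{-d_i})>\tfrac12\,q^{\dim\bG}.
\end{equation}

Let $d$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. By
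\cite[Theorems~5.14 and~5.19]{Mal07} the group $M$ normalises a Sylow $d$-torus $\bS$ of $\bG$,
except in the following two situations.
\begin{itemize}
\item We have $p=3$, and either $\bG^F=\mathrm{SL}_3^{\varepsilon}(q)$ with
$\varepsilon q\equiv4,7\pmod9$, or $\bG^F=\mathsf{G}_2(q)$ with $q\equiv2,4,5,7\pmod 9$. Then
$q\geqslant4$, and $|N_S(P)|$ is $72$ or $432$ respectively, so the inequality holds.
\item We have $p=2$ and $\bG^F=\mathrm{Sp}_{2r}(q)$ with $q\equiv\pm3\pmod8$. By \cite{CF} we have
$|M|=2^{4r-k}3^k\leqslant24^r$, where $k$ is the number of ones in the binary expansion of $r$. As
$|Z(\bG^F)|=2$, it is enough by \eqref{eq:order} that $q^{2r+1}\geqslant576$. This fails only for
$S=\mathrm{PSp}_4(3)\cong\mathrm{PSU}_4(2)$, which is excluded.
\end{itemize}
We may now assume that $M\leqslant N_{\bG^F}(\bS)$. Let $\bL=C_{\bG}(\bS)$. By \eqref{eq:order} it
suffices to prove
\begin{equation}\label{eq:goal}
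2|M|^2\leqslant q^{\dim\bG}.
\end{equation}

\emph{Case 1: $\bL$ is a torus.} Let $h$ be the Coxeter number. Then $\dim\bG=r(h+1)$, and
$|W|=\prod d_i\leqslant((h+2)/2)^r$ because the $d_i$ have mean $(h+2)/2$. As
$|M|\leqslant(q+1)^r|W|$, the inequality \eqref{eq:goal} follows from
\[
2^{1/r}(q+1)^2(h+2)^2\leqslant4q^{h+1}.
\]
This holds for $(q,h)=(4,3)$ and $(3,4)$. It holds for $(q,h)=(2,7)$ when $r\geqslant4$, as is the
case whenever $h\geqslant7$. It persists when $q$ or $h$ increases. We are left with
$(q,h)=(3,3)$ and with $q=2$, $h\leqslant6$. The groups $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$
and $\mathrm{PSL}_4(2)\cong\fA_8$ have been dealt with. For the other simple groups which arise,
the table gives an upper bound for $|N_S(P)|$ over all primes under consideration, see
\cite{Atlas}. Note that only $p=5$ is to be considered for $\mathrm{PSU}_4(2)$.
\[
\begin{array}{lrr@{\qquad\quad}lrr}
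\toprule
S & |S| & \text{bound} & S & |S| & \text{bound}\\
\midrule
\mathrm{PSL}_3(3) & 5616 & 39 & \mathrm{PSU}_6(2) & 9196830720 & 5832\\
\mathrm{PSU}_3(3) & 6048 & 32 & \mathrm{Sp}_6(2) & 1451520 & 324\\
\mathrm{PSU}_4(2) & 25920 & 20 & \Omega_8^+(2) & 174182400 & 972\\
\mathrm{PSL}_5(2) & 9999360 & 155 & \Omega_8^-(2) & 197406720 & 720\\
\mathrm{PSU}_5(2) & 13685760 & 972 & \ty3D4(2) & 211341312 & 1176\\
\mathrm{PSL}_6(2) & 20158709760 & 1296 & & & \\
\bottomrule
\end{array}
\]
In each case the square of the bound is less than $|S|$.

\emph{Case 2: $\bL$ is not a torus and $\bG^F$ is classical.} We use the description of the
centralisers of Sylow $d$-tori and of their relative Weyl groups in \cite[\S3.5]{GM}. We also use
the estimates $m!\leqslant q^{m(m-1)/2}$ and $e(q^e+1)\leqslant q^{2e}$, and the fact that the
semisimple groups below have order at most $q$ raised to their dimension.

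If $\bG^F=\mathrm{SL}_n^\varepsilon(q)$ then $n=x+a$, where $x=me$, $m\geqslant1$ and
$2\leqslant a<e$, and
\[
|M|\leqslant(q^e+1)^me^m\,m!\,|\mathrm{SL}_a^\varepsilon(q)|\leqslant q^{2x+m(m-1)/2+a^2-1}.
\]
So \eqref{eq:goal} follows from $4x+m^2-m\leqslant x^2+2xa-a^2$. This is true because
$2xa-a^2\geqslant4x-4$ and $x\geqslant3m$.

In the other classical types $\dim\bG=2r^2+\delta r$, with $\delta=1$ in types $\mathsf{B}$ and
$\mathsf{C}$ and $\delta=-1$ in type $\mathsf{D}$. We have $r=x+a$, where $x=me$, $m\geqslant1$,
$e\geqslant2$ and $1\leqslant a\leqslant e$. The derived subgroup of $\bL$ has dimension
$2a^2+\delta a$, and
\[
|M|\leqslant(q^e+1)^m(2e)^m\,m!\,q^{2a^2+\delta a}\leqslant q^{2x+m(m+1)/2+2a^2+\delta a}.
\]
So \eqref{eq:goal} follows from
\[
4x+m^2+m+1\leqslant2x^2+2xa+(2a+\delta)(x-a).
\]
The right hand side is at least $2x^2+2x$, and $x\geqslant2m$ gives
$2x^2-2x\geqslant8m^2-4m\geqslant m^2+m+1$.

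\emph{Case 3: $\bL$ is not a torus and $\bG^F$ is exceptional.} Then $d$ is not a regular number.
By the tables in \cite{Spr} the group $\bG$ has type $\mathsf{E}_r$ and $\dim\bS\geqslant r-3$. So
$\bL$ has at most $12$ roots and $|M|\leqslant(q+1)^rq^{12}|W|$. For $r=6,7,8$ we have
$|W|\leqslant q^{16},q^{22},q^{30}$ respectively, and $q+1\leqslant q^{8/5}$. Hence
$|M|\leqslant q^{38},q^{46},q^{55}$, and \eqref{eq:goal} holds as $\dim\bG=78,133,248$.
\end{proof}

\begin{cor}\label{cor:quasisimple}
Let $X$ be a quasisimple group such that $p$ divides the order of $S=X/Z(X)$, and let
$\chi\in\Irr_{p'}(X)$. If $S$ is not $p$-critical then $\chi(1)\leqslant\nu_p(S)$. If $S$ is
$p$-critical and $S\not\cong\mathrm{Sz}(8)$ then $\chi(1)\leqslant\nu_p(S)^{\alpha_p}$.
\end{cor}

\begin{proof}
Suppose $S=\bG^F/Z(\bG^F)$ is of Lie type in characteristic $p$. We may assume that $X$ is the
universal cover of $S$. Since $\det\chi=1$ and $p\nmid\chi(1)$, the group $O_p(Z(X))$ lies in the
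kernel of $\chi$. By \cite[Theorem~6.1.4]{GLS} we have $X/O_p(Z(X))\cong\bG^F$, so
Lemma~\ref{lem:seitz} and Proposition~\ref{prop:tori} give the result.

If $(S,p)=(\mathrm{M}_{11},3)$ then $X=S$, and the largest character degree is $55=\nu_3(S)$. In
all other cases $\chi(1)\leqslant|X:Z(X)|^{1/2}=|S|^{1/2}\leqslant\nu_p(S)$ by
Proposition~\ref{prop:sqrt}.
\end{proof}

\section{Character Triples}\label{sec:triples}

\begin{pa}\label{pa:central}
Let $Y\trianglelefteq A$ and $B\leqslant A$ satisfy $A=YB$ and $C_A(Y)\leqslant B$. Let
$\theta\in\Irr(Y)$ be $A$-invariant and $\theta'\in\Irr(Y\cap B)$ be $B$-invariant. One writes
$(A,Y,\theta)\geqslant_c(B,Y\cap B,\theta')$ if there are projective representations of $A$ and
$B$, associated with $\theta$ and $\theta'$, whose factor sets agree on $B$ and which take the same
scalar value at each element of $C_A(Y)$. In this situation, for each $Y\leqslant J\leqslant A$
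there is an $N_B(J)$-equivariant bijection
\[
\Irr(J\mid\theta)\to\Irr(J\cap B\mid\theta')
\]
which divides degrees by $\theta(1)/\theta'(1)$, and under which corresponding characters lie over
the same character of $J\cap Z(A)$. See \cite[Chapter~10]{Nav18}.
\end{pa}

\begin{definition}
Let $Y\trianglelefteq A$ and $Q\in\Syl_p(Y)$. A bijection
$\Omega:\Irr_{p'}(Y)\to\Irr_{p'}(N_Y(Q))$ is \emph{inductive in $A$} if it is $N_A(Q)$-equivariant
and $(A_\theta,Y,\theta)\geqslant_c(N_A(Q)_\theta,N_Y(Q),\Omega(\theta))$ for all $\theta$.
\end{definition}

\begin{thm}[Cabanes--Sp\"ath \cite{CS26}, Rossi \cite{Ros}]\label{thm:CS}
For every $Y\trianglelefteq A$ there is a bijection which is inductive in $A$.
\end{thm}

\begin{pa}\label{pa:glue}
We shall assemble equivariant bijections in the following way. Suppose two $\Gamma$-sets map
equivariantly to a third $\Gamma$-set $\Theta$. Suppose that, for one point $x$ in each orbit on
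$\Theta$, we have a $\Gamma_x$-equivariant bijection between the two fibres over $x$. Then these
extend uniquely to a $\Gamma$-equivariant bijection between the two sets. For sets of characters,
a common bound on the distortion of the given bijections also bounds that of the extension.
\end{pa}

\begin{lem}\label{lem:lift}
Let $Y\leqslant G$ be normal subgroups of $A$, let $Q\in\Syl_p(Y)$, and let $\lambda\in\Irr(Z)$
with $Z\leqslant G\cap Z(A)$. Suppose $Y$ has a bijection $\Omega$, inductive in $A$, of distortion
at most $c$. Then there is an $N_A(Q)$-equivariant bijection
$\Irr_{p'}(G\mid\lambda)\to\Irr_{p'}(N_G(Q)\mid\lambda)$ of distortion at most $c$.
\end{lem}

\begin{proof}
Put $B=N_A(Q)$ and $H=N_G(Q)$, so that $G=YH$. For $\theta\in\Irr_{p'}(Y)$ we have
$H_\theta=H_{\Omega(\theta)}$ and $|G:G_\theta|=|H:H_\theta|$. Apply \ref{pa:central} with
$J=G_\theta$ and then use the Clifford correspondence on both sides. This gives a
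$B_\theta$-equivariant bijection $\Irr(G\mid\theta)\to\Irr(H\mid\Omega(\theta))$. It preserves the
underlying character of $Z$ and divides degrees by $\theta(1)/\Omega(\theta)(1)\leqslant c$. In
particular it preserves the $p$-part of the degree.

Every member of $\Irr_{p'}(G)$ lies over a unique $H$-orbit in $\Irr_{p'}(Y)$, and every member of
$\Irr_{p'}(H)$ lies over a unique $H$-orbit in $\Irr_{p'}(N_Y(Q))$. The two sets of orbits are
identified by $\Omega$. The orbit of $\theta$ has stabiliser $HB_\theta$ in $B$, and $H$ acts
trivially on $\Irr(G)$ and $\Irr(H)$. So \ref{pa:glue} applies.
\end{proof}

\begin{lem}\label{lem:coprime}
Let $X\trianglelefteq A$ have order prime to $p$, and let $Q$ be a $p$-subgroup such that
$Y=XQ\trianglelefteq A$. Then $Y$ has a bijection, inductive in $A$, of distortion at most
$\nu_p(Y)$.
\end{lem}

\begin{proof}
Put $C=C_X(Q)$, so that $N_Y(Q)=C\times Q$ and $\nu_p(Y)=|X:C|$. The members of $\Irr_{p'}(Y)$ are
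the extensions of the $Q$-invariant characters $\theta\in\Irr(X)$. Those of $\Irr_{p'}(C\times Q)$
are the extensions of the characters in $\Irr(C)$. Let $\theta\mapsto\theta'$ be the Glauberman
correspondence, which is $N_A(Q)$-equivariant. By \cite[Theorem~5.13]{NS}, applied in $A_\theta$,
there is an $N_A(Q)_\theta$-equivariant bijection
$\Irr_{p'}(Y\mid\theta)\to\Irr_{p'}(C\times Q\mid\theta')$ under which the triples of corresponding
characters are related by $\geqslant_c$. By \ref{pa:glue} these combine to an inductive bijection.
Since $\theta'$ is a constituent of $\theta|_C$ we have $\theta(1)\leqslant|X:C|\,\theta'(1)$.
\end{proof}

\begin{lem}\label{lem:perfect}
Let $Y\trianglelefteq A$ be perfect with $Y/Z(Y)\cong S^m$, where $S$ is a non-abelian simple group
of order divisible by $p$. Then $Y$ has a bijection, inductive in $A$, of distortion at most
$\nu_p(Y)^{\alpha_p}$. If $S$ is not $p$-critical then it has one of distortion at most $\nu_p(Y)$.
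\end{lem}

\begin{proof}
The group $Y$ is a central product of $m$ quasisimple groups and $\nu_p(Y)=\nu_p(S)^m$. Unless
$(S,p)=(\mathrm{Sz}(8),2)$, Corollary~\ref{cor:quasisimple} shows that the stated quantity bounds
every degree in $\Irr_{p'}(Y)$. Any bijection provided by Theorem~\ref{thm:CS} will then do.

Let $S=\mathrm{Sz}(8)$ and $p=2$. Let $N_0$ be the normaliser of $Q_0\in\Syl_2(S)$, which has index
$65$ in $S$. We have $\Aut(S)=S\rtimes\langle\varphi\rangle$, where $\varphi$ has order $3$ and
normalises $Q_0$. The odd degree irreducible characters of $S$ have degrees $1$, $91$, $35$ (three
times) and $65$ (three times). The first two are fixed by $\varphi$ and the others form two regular
orbits \cite{Atlas}. Those of $N_0$ are the seven linear characters and one character of degree $7$.
The six non-trivial linear characters form two regular orbits. Hence there is a
$\varphi$-equivariant bijection $\omega:\Irr_{2'}(S)\to\Irr_{2'}(N_0)$ sending the character of
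degree $91$ to that of degree $7$. It has distortion at most $65$.

Let $Q\in\Syl_2(Y)$. The Schur multiplier of $S$ is a $2$-group, so
$Z(Y)\leqslant Q\cap Y'\cap Z(Y)\leqslant Q'$. Thus $Z(Y)$ lies in the kernel of every odd degree
irreducible character of $Y$ and of $N_Y(Q)$. Identify $Y/Z(Y)$ with $S^m$ so that $Q$ maps to
$Q_0^m$. Then $A/C_A(Y)$ embeds in $\Aut(S)\wr\fS_m$, and the image of $N_A(Q)$ lies in
$N_0\langle\varphi\rangle\wr\fS_m$. So $\Omega=\omega\times\cdots\times\omega$ is an
$N_A(Q)$-equivariant bijection of distortion at most $65^m=\nu_2(Y)$.

As $\langle\varphi\rangle$ is cyclic, every irreducible character of $S^m$ or $N_0^m$ extends to its
stabiliser in the corresponding wreath product, see \cite[Chapter~10]{Nav18}. Therefore $\theta$ and
$\Omega(\theta)$ extend to representations of $A_\theta$ and $N_A(Q)_\theta$ which are trivial on
$C_A(Y)$. These representations show that $\Omega$ is inductive in $A$.
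\end{proof}

\section{Arbitrary Finite Groups}\label{sec:induction}

\begin{pa}
Parts (a) and (b) of Theorem~\ref{thm:main} are the case $A=G\rtimes\Aut(G)$ and $Z=1$ of the
following relative statement.
\end{pa}

\begin{thm}\label{thm:relative}
Let $G\trianglelefteq A$, $P\in\Syl_p(G)$ and $N=N_G(P)$, and let $\lambda\in\Irr(Z)$ with
$Z\leqslant G\cap Z(A)$. Assume either that $\beta=\alpha_p$, or that $\beta=1$ and no subgroup of
$G$ containing $P$ has a $p$-critical composition factor. Then there is an $N_A(P)$-equivariant
bijection $\Irr_{p'}(G\mid\lambda)\to\Irr_{p'}(N\mid\lambda)$ of distortion at most $|G:N|^\beta$.
\end{thm}

\begin{proof}
Fix $\beta$ and use induction on $|G:Z|$. The hypothesis for $\beta=1$ is inherited by subgroups
containing $P$, by quotients and by central extensions, so it holds for every group to which we
apply the induction. Put $\Gamma=N_A(P)$. We may assume $N<G$. Choose a minimal normal subgroup
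$K/Z$ of $A/Z$ contained in $G/Z$, and put $H=KN$.

\emph{Step 1: there is a $\Gamma$-equivariant bijection
$\Irr_{p'}(G\mid\lambda)\to\Irr_{p'}(H\mid\lambda)$ of distortion at most $|G:H|^\beta$.}

Let $\Theta$ be the set of $P$-invariant members of $\Irr_{p'}(K\mid\lambda)$. By
\cite[Lemma~9.3]{Nav18}, each character on either side lies over exactly one $N$-orbit in $\Theta$.
The orbit of $\theta$ has stabiliser $N\Gamma_\theta$ in $\Gamma$. By \ref{pa:glue} it is therefore
enough to find, for each $\theta\in\Theta$, a $\Gamma_\theta$-equivariant bijection
$\Irr_{p'}(G\mid\theta)\to\Irr_{p'}(H\mid\theta)$ with the required distortion.

Put $T=G_\theta$, so that $KP\leqslant T$. By \cite[Theorem~11.28]{Isa} the triple
$(A_\theta,K,\theta)$ is isomorphic to a triple $(A^*,Z^*,\theta^*)$ with $Z^*\leqslant Z(A^*)$. The
isomorphism constructed there divides degrees by $\theta(1)$ and commutes with conjugation by
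$A_\theta/K\cong A^*/Z^*$. Let $T^*\trianglelefteq A^*$ correspond to $T$. The subgroup corresponding
to $KP$ is nilpotent, and its unique Sylow $p$-subgroup $P^*$ is a Sylow $p$-subgroup of $T^*$. By the
Frattini argument the normaliser of $KP$ in $A_\theta$ is $K\Gamma_\theta$. Hence $N_{A^*}(P^*)$
corresponds to $K\Gamma_\theta$, and $N_{T^*}(P^*)$ corresponds to $KN_\theta=H_\theta$.

Since $|T^*:Z^*|=|T:K|<|G:Z|$ the inductive hypothesis applies to $T^*\trianglelefteq A^*$ and
$\theta^*$. As $p\nmid\theta(1)$ we obtain a $\Gamma_\theta$-equivariant bijection
$\Irr_{p'}(T\mid\theta)\to\Irr_{p'}(H_\theta\mid\theta)$ of distortion at most $|T:H_\theta|^\beta$.
The indices $|G:T|$ and $|H:H_\theta|$ are prime to $p$. So the Clifford correspondence turns this
into a $\Gamma_\theta$-equivariant bijection $\Irr_{p'}(G\mid\theta)\to\Irr_{p'}(H\mid\theta)$ of
distortion at most
\[
\frac{|G:T|}{|H:H_\theta|}\,|T:H_\theta|^\beta=|G:H|\,|T:T\cap H|^{\beta-1}\leqslant|G:H|^\beta.
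\]

\emph{Step 2: we may assume that $G=KN$.}

If $H<G$ then the inductive hypothesis applies to $H\trianglelefteq K\Gamma$. It gives a
$\Gamma$-equivariant bijection $\Irr_{p'}(H\mid\lambda)\to\Irr_{p'}(N\mid\lambda)$ of distortion at
most $|H:N|^\beta$. Composing this with the bijection of Step~1 proves the theorem.

\emph{Step 3: the case $G=KN$.}

Now $KP/K$ is a normal Sylow subgroup of $G/K$, so $KP\trianglelefteq A$. The group $K/Z$ is not a
$p$-group, since otherwise $K\leqslant PZ\leqslant N$ and $G=N$.

Suppose $K/Z$ has order prime to $p$. Then $K=X\times O_p(Z)$ with $X=O_{p'}(K)$, and $Y=XP=KP$ is
normal in $A$. The Frattini argument gives $\nu_p(Y)=|G:N|$. Lemmas~\ref{lem:coprime}
and~\ref{lem:lift}, with $Q=P$, give the required bijection.

Otherwise $K/Z\cong S^m$ for a non-abelian simple group $S$ of order divisible by $p$. Then $Y=K'$ is
perfect and $Y/Z(Y)\cong S^m$. Put $Q=P\cap Y$ and $M=N_G(Q)$. We have $N\leqslant M$,
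$\Gamma\leqslant N_A(Q)$ and $|G:M|=\nu_p(Y)>1$. If $\beta=1$ then $S$ is not $p$-critical. So
Lemmas~\ref{lem:perfect} and~\ref{lem:lift} give a $\Gamma$-equivariant bijection
$\Irr_{p'}(G\mid\lambda)\to\Irr_{p'}(M\mid\lambda)$ of distortion at most $|G:M|^\beta$. The inductive
hypothesis for $M\trianglelefteq N_A(Q)$ gives a $\Gamma$-equivariant bijection
$\Irr_{p'}(M\mid\lambda)\to\Irr_{p'}(N\mid\lambda)$ of distortion at most $|M:N|^\beta$. Their
composite is as required.
\end{proof}

\section{On the Sharpness of the Exponent}\label{sec:sharp}

\begin{pa}
Recall from \cite[\S7.3, \S7.5]{Car} that if $\theta\in\Irr(\bT^F)$ is in general position then
$\pm R_{\bT}^{\bG}(\theta)$ is irreducible of degree $|\bG^F|_{p'}/|\bT^F|$. Two such characters of
$\bT^F$ give the same irreducible character only if they are conjugate under $N_{\bG^F}(\bT)$. A torus
which is smaller than $\bT_0^F$ thus produces $p'$-degrees exceeding the number of Sylow
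$p$-subgroups. The Borel subgroup turns out to have too few non-linear characters of $p'$-degree to
receive them all.
\end{pa}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $G=\mathrm{PGU}_3(q)$ with $q=q_0$, so that $|G:N|=q^3+1$. The quotient $N/P'$ is a Frobenius
group with kernel of order $q^2$ and cyclic complement of order $q^2-1$. Hence
$\Irr_{p'}(N)=\Irr(N/P')$ has exactly one non-linear member.

The group $G$ has a cyclic maximal torus of order $q^2-q+1$. Its relative Weyl group has order $3$
and fixes $\gcd(3,q+1)$ of its characters. As $q\geqslant3$, this gives
\[
\tfrac13\big(q^2-q+1-\gcd(3,q+1)\big)\geqslant2
\]
irreducible characters of degree $(q+1)^2(q-1)=|G:N|^{\alpha_p}$. Every bijection sends at least one
of them to a linear character.
\end{proof}

\begin{prop}\label{prop:families}
Fix a $p$-critical type, and let $G=\bG^F$ be the adjoint group of that type in characteristic $p$.
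If the field is sufficiently large then no bijection $\Irr_{p'}(G)\to\Irr_{p'}(N)$ has distortion at
most $|G:N|$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\bG$, and let $q$ be the common absolute value of the eigenvalues of $F$ on the
character group of $\bT_0$. For large $q$ there is a torus with $|\bT^F|<|\bT_0^F|$. In type $\ty2E6$
take the one of order $(q^2-q+1)^3$. In the other types take the smallest torus found in the proof of
Proposition~\ref{prop:tori}. The proportion of characters of $\bT^F$ in general position tends to $1$
as $q\to\infty$, see \cite[\S8.4]{Car}. So for large $q$ at least $q^r/(2|W|)$ members of
$\Irr_{p'}(G)$ have degree greater than $|G:N|$.

For large $q$ the set $\Irr_{p'}(G)$ consists of the semisimple characters, by Jordan decomposition and
\cite[Theorem~6.8]{Mal07}, and there are $q^r$ of these \cite[\S8.4]{Car}. Thus $|\Irr_{p'}(N)|=q^r$ by
Theorem~\ref{thm:CS}. Since $N$ has at least $|\bT_0^F|=(1+o(1))q^r$ linear characters, only $o(q^r)$
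members of $\Irr_{p'}(N)$ are non-linear. Hence every bijection sends some character of degree greater
than $|G:N|$ to a linear character.
\end{proof}

\end{document}
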